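# Exact reconstruction of the Hamiltonian from the local density of states at one energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks can approximately recover a tight-binding potential from one image of the local density of states (LDOS). We prove that a thermally broadened image determines the potential exactly. The result holds on every connected lattice, at every energy and at every nonzero temperature. If the potential lies in an $s$-dimensional linear family that obeys a mild interpolation condition, any $s+1$ pixels almost surely determine it on those pixels, up to particle-hole reflection. A full image therefore suffices once a single Fourier mode is excluded. An unconstrained potential is determined by the image and one further number, and that number cannot be omitted. For Gaussian disorder we bound the optimal reconstruction loss, and we show that least squares is stable under noise. For a perfectly sharp energy window we obtain a weaker theorem. The proofs combine the Galois group of the spectrum with the Ax–Schanuel theorem.

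## I. Introduction

How much of a Hamiltonian is fixed by one LDOS image taken at one energy? This paper answers the question for on-site potentials in tight-binding models at nonzero temperature.

*Motivation.* Paul, Ma and Nuckolls [1] introduced this inverse problem with scanning tunneling microscopy (STM) in mind. Their convolutional networks recover a Gaussian random potential with normalized mean-squared error 0.016 in 1D and 0.005 in 2D. Similar networks infer disorder from transport data [2]. These empirical results do not say whether the remaining error belongs to the network or to the problem. Reference [1] notes that the problem is ill-posed in general and leaves an analytical treatment open.

Known uniqueness theorems do not settle the matter. The Hohenberg–Kohn and Mermin theorems [3], and their lattice versions [4], need an occupation that is monotone in energy. An STM window is not monotone, and uniqueness fails for excited states [5]. Recent rigorous protocols for learning Hamiltonians from spectra use frequency moments [6], and hence the whole spectrum.

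The closest general result is Sontag's: $s+1$ generic experiments identify a given point of an identifiable analytic model with $s$ parameters [7]. It has been extended to random measurements in inverse problems [8]. Under a Jacobian condition, the first $s$ experiments may be prescribed [9]. In all these theorems at least one experiment is chosen generically from a continuum. A single lattice image offers no such freedom, since its energy and its pixels are all prescribed.

*Problem statement.* Let $H_V=T+V$ act on $N\ge2$ sites. The known hopping matrix $T$ is Hermitian, has zero diagonal, and defines a connected graph. The unknown potential $V\in\mathbb R^N$ is diagonal. The LDOS at energy $E$ is

$$\rho_V(i)=\langle i|\mu(H_V-E)|i\rangle,\qquad \mu(\varepsilon)=\frac{1+c}{\cosh\beta\varepsilon+c},\qquad c=\cosh\frac{\beta\,\delta E}{2}.\tag{1}$$

Here $0<\beta<\infty$ and $\delta E\ge0$ are arbitrary. The window $\mu$ is proportional to a box of width $\delta E$ smoothed by the Fermi function. For $\delta E=0$ it is the thermal lineshape of $dI/dV$. For $\delta E>0$ and $\beta\to\infty$ it tends to the sharp box used in the numerics of Ref. [1].

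One ambiguity is unavoidable. Put $V^*=2E-V$. On a bipartite lattice, changing the sign of one sublattice turns $H_V-E$ into $-(H_{V^*}-E)$, so $\rho_{V^*}=\rho_V$.

*Approach and results.* The eigenvalues and eigenvectors depend algebraically on $V$, whereas the window depends exponentially on the eigenvalues. We show that this mismatch prevents accidental coincidences between images. Almost surely, $V^*$ is the only possible competitor to $V$ (Theorem 1). Table I shows the consequence for the ensembles of Ref. [1].

| Dim. | $L$ | $E$ | Network loss [1] | Optimal loss (Corollary 1) |
|---|---|---|---|---|
| 1D | 128 | $-1.5$ | 0.016 | $<10^{-32}$ |
| 2D | 64 | $-1.0$ | 0.005 | $<10^{-62}$ |

**Table I.** The last column is a proved bound for noiseless data. Its setting differs from that of Ref. [1] in two ways. The window is smoothed at an arbitrarily small nonzero temperature, and one Fourier mode, carrying less than $10^{-20}$ of the variance, is removed.

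*Outline.* Section II sets up the tools and the central inequality. Section III gives the reconstruction theorems and treats robustness. Section IV discusses their scope. The longer proofs are in the appendices.

## II. Approach

Call a linear subspace $S\subseteq\mathbb R^N$ *admissible* if it contains the constants and its elements take arbitrary values on any set of at most four sites. Write $s=\dim S$. "Almost every" refers to Lebesgue measure on $S$.

The whole space $\mathbb R^N$ is admissible. On the periodic lattice $\mathbb Z_L^d$, so is the real span of any symmetric set of Fourier modes $k=2\pi n/L$ that includes all $|n|_1\le3$. Indeed, a product of three factors of the form $e^{2\pi\mathrm i x_l/L}-\text{const}$ can be made to vanish at three given sites and not at a fourth.

*a. Spectral data.* Regard the eigenvalues $\epsilon_a$ and eigenprojections $P_a$ of $H_V$ as algebraic functions on $S$. Put $w_{ia}=\langle i|P_a|i\rangle$. The matrix $M=(w_{ia})$ has all row and column sums equal to one. Equation (1) becomes

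$$\rho_V(i)=\sum_a w_{ia}R(y_a),\qquad y_a=e^{\beta(\epsilon_a-E)},\qquad R(y)=\frac{2(1+c)}{y+y^{-1}+2c}.\tag{2}$$

The function $R$ vanishes at $0$ and $\infty$ and has poles at $-e^{\pm\beta\delta E/2}$.

**Lemma 1.** *Let $S$ be admissible. The $\epsilon_a$ are distinct, and their Galois group over the field $\mathbb C(S)$ of rational functions is the full symmetric group. It permutes the $P_a$ in the same way. The matrix $M$ is invertible and has no identically zero entry. The $\epsilon_a$ are linearly independent modulo constants.*

Let $A$ be the $\mathbb Q$-span of the $\epsilon_a$ modulo constants, and let $D\subset A$ be the span of their differences. For a subspace $B\subseteq A$, let $\operatorname{rk}B$ be the transcendence degree of the field $\mathbb C(B)$ that it generates.

**Lemma 2.** *If $\dim B=k$, then $\operatorname{rk}B=\min(k,s)$ when $B\not\subseteq D$, and $\operatorname{rk}B=\min(k,s-1)$ when $B\subseteq D$.*

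*b. Exponentials.* We use the following case of Ax's theorem [10, Theorem 3].

**Ax–Schanuel theorem.** *Let $\zeta_1,\dots,\zeta_n$ be analytic functions on a ball that are $\mathbb Q$-linearly independent modulo constants. Then*

$$\operatorname{trdeg}_{\mathbb C}\mathbb C(\zeta_1,\dots,\zeta_n,e^{\zeta_1},\dots,e^{\zeta_n})\ge n+\operatorname{rank}(\partial_j\zeta_l).$$

Below, a *monomial* is a nonzero complex number times a product of integer powers of the variables.

**Lemma 3.** *Let $t_1,\dots,t_n$ be algebraically independent over a field $F\supseteq\mathbb C$. Let $y_a,y_a'$ ($1\le a\le J$) be monomials in $t$, where the $y_a$ have linearly independent exponent vectors and no $y_a'$ is a pole of $R$. Suppose that*

$$\sum_a h_aR(y_a)=\sum_a h'_aR(y'_a),\qquad h_a\in F\setminus\{0\},\quad h_a'\in F.$$

*Then, after a relabeling that depends only on the exponent vectors, $h'_a=h_a$ and $y'_a=y_a^{\pm1}$.*

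Lemmas 1–3 are proved in Appendix A.

*c. Reduction to an analytic branch.* Each uniqueness claim below says that a semianalytic set of bad pairs $(V,V')\in S\times S$ has a null projection to the first factor. Such a set is a countable union of analytic submanifolds [11]. If the projection is not null, Sard's theorem shows that it is a submersion at some point of one of them. There is then an analytic map $V\mapsto V'(V)$ on a ball $U\subset S$ whose graph consists of bad pairs. It suffices to rule out such a map.

Shrink $U$ so that the eigenvalues and eigenprojections of both Hamiltonians are analytic. Primes denote quantities belonging to $V'$. We list the $\epsilon'_b$ with multiplicity, and divide the weight of a repeated eigenvalue equally among its copies. All computations take place in the fraction field of the complex-valued analytic functions on $U$.

*d. The count.* Suppose that $\rho_V=\rho_{V'}$ on a set $X$ of $m$ sites:

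$$\sum_a w_{ia}R(y_a)=\sum_b w'_{ib}R(y'_b),\qquad i\in X.\tag{3}$$

The field $F=\mathbb C(V,V',\epsilon,\epsilon')$ contains all $w_{ia}$ and $w'_{ib}$. Define

$$s+r=\operatorname{trdeg}_{\mathbb C}F,\qquad s'=\operatorname{trdeg}_{\mathbb C}\mathbb C(V')\le s,\qquad B=A\cap A',\qquad k=\dim B.$$

If $s'=s$, then $\mathbb C(V')\cong\mathbb C(S)$, so Lemmas 1 and 2 also hold for the primed quantities.

The group generated by all $\beta\epsilon_a$ and $\beta\epsilon_b'$ modulo constants has rank $n=N+\dim A'-k$. Choose a $\mathbb Z$-basis $\zeta_1,\dots,\zeta_n$ of it and put $t_l=e^{\zeta_l}$. The $y_a$ and $y'_b$ are monomials in $t$, and $F(t)=F(y,y')$. The Jacobian of $\zeta$ has rank $s$ by Lemma 2. Ax's theorem therefore gives

$$\operatorname{trdeg}_F F(y,y')\ge n-r.\tag{4}$$

On the other hand, $\operatorname{trdeg}_FF(y')\le\dim A'$. The rows of $M$ are independent, so Eq. (3) makes $m$ of the $y_a$ algebraic over $F$, the $y'_b$ and the remaining $y_a$. The left side of Eq. (4) is thus at most $\dim A'+N-m$, which gives $m\le k+r$.

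Finally, $\mathbb C(B)$ lies in both $\mathbb C(V,\epsilon)$ and $\mathbb C(V',\epsilon')$. Adjoining the second field to the first raises the transcendence degree by at most $s'-\operatorname{rk}B$. Altogether,

$$m-k\;\le\; r\;\le\; s'-\operatorname{rk}B.\tag{5}$$

Counts of this kind are standard in the theory of atypical intersections [12]. What makes this one effective is Lemma 2, which determines $\operatorname{rk}B$ for every $B$.

*e. Signs.* One more lemma converts spectral information into information about the potential.

**Lemma 4.** *Suppose that $w'_{ia}=w_{ia}$ for $i\in X$, and that $y'_a=y_a^{\sigma_a}$ with $\sigma_a=\pm1$. Then the $\sigma_a$ are all equal. On $X$, we have $V'=V$ if they are $+1$ and $V'=V^*$ if they are $-1$.*

*Proof.* Fix $i\in X$. The first two moments of the local spectral measure are

$$\sum_aw_{ia}(\epsilon_a-E)=V_i-E,\qquad \sum_aw_{ia}(\epsilon_a-E)^2=(V_i-E)^2+\sum_j|T_{ij}|^2.$$

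The second identity gives $V'_i-E=\sigma(V_i-E)$ for a sign $\sigma$. The first then gives $\sum_{a\in I}w_{ia}(\epsilon_a-E)=0$, where $I=\{a:\sigma_a\ne\sigma\}$.

The set $I$ cannot contain every index, since $V_i\not\equiv E$. Suppose it is nonempty and proper. Galois transpositions of $a\in I$ with $b\notin I$ show that all the terms $w_{ia}(\epsilon_a-E)$ are equal, and hence zero. This contradicts Lemma 1, so $I$ is empty. ∎

## III. Results

### A. Reconstruction from one image

**Theorem 1.** *Let $S$ be admissible and let $X$ be any set of at least $s+1$ sites. For almost every $V\in S$, each $V'\in S$ with $\rho_{V'}=\rho_V$ on $X$ coincides on $X$ with $V$ or with $V^*$. In particular, if $S\ne\mathbb R^N$, the full image determines almost every $V\in S$ up to $V\mapsto V^*$.*

*Proof.* Take an analytic branch of bad pairs. Since $m>s\ge s'$, Eq. (5) gives $k>\operatorname{rk}B$. Lemma 2 leaves two possibilities. Either $\operatorname{rk}B=s$, or $B\subseteq D$ and $\operatorname{rk}B=s-1$. In both cases $r\le1$ by Eq. (5). Appendix B excludes $r=1$.

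Hence $r=0$, and Eq. (4) says that $t_1,\dots,t_n$ are algebraically independent over $F$. Apply Lemma 3 to Eq. (3) for each $i\in X$. After a common relabeling, $w'_{ia}=w_{ia}$ and $y'_a=y_a^{\pm1}$. Lemma 4 now shows that the pairs are not bad. ∎

For example, consider a ring with Fourier modes $|n|\le K$, where $K\ge3$. A nonzero element of this family has at most $2K$ zeros. Any $2K+2$ pixels, even consecutive ones, therefore determine almost every potential on the whole ring up to reflection.

### B. Optimal loss

Let $L$ be even, and let $T$ be nearest-neighbor hopping on $\mathbb Z_L^d$. Let $V$ be a centered stationary Gaussian field of variance $V_0^2$ whose modes span an admissible $S\ne\mathbb R^N$. Let $\tau^2$ be the variance of its spatial mean $\bar V$. As in Ref. [1], the loss of an estimator $\hat V(\rho)$ is

$$\mathcal L=\frac{\mathbb E\|V-\hat V\|^2}{NV_0^2}.$$

**Corollary 1.** *If $E\neq0$, there is an estimator that returns $V$ exactly with probability at least $1-\frac12e^{-E^2/2\tau^2}$ and has*

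$$\mathcal L\le 2e^{-E^2/2\tau^2}.\tag{6}$$

*If $E=0$, every estimator has $\mathcal L\ge1$.*

*Proof.* Almost surely, the potentials in $S$ that fit the image are exactly $V$ and $V^*$. Return the one whose mean lies on the same side of $E$ as zero. This fails on the event $\mathcal E=\{\bar V/E>1\}$, and the squared error per site is then

$$4(\bar V-E)^2+4\|V-\bar V\|^2/N.$$

Put $q=\frac12e^{-E^2/2\tau^2}$. Shifting the Gaussian integrals by $E$ gives $\Pr(\mathcal E)\le q$ and $\mathbb E[(\bar V-E)^2;\mathcal E]\le q\tau^2$. The field $V-\bar V$ is independent of $\bar V$ and has variance $V_0^2-\tau^2$. Hence $\mathcal L\le4q$.

At $E=0$, the potentials $V$ and $-V$ are equally likely and have the same image. Thus $\mathbb E[V|\rho]=0$, and no estimator does better than $\hat V=0$. ∎

The last argument applies to every symmetric window, including the sharp one. It explains why the networks of Ref. [1] perform poorly at the center of the band.

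To obtain Table I, take the spectrum $p_k=e^{-k^2\xi^2/2}$ of Ref. [1], with $\xi=3$ and $V_0=0.5$, and remove the mode $k=(\pi,\dots,\pi)$. Then $\tau^2=V_0^2/\sum_kp_k$. By Poisson summation, $\sum_kp_k\simeq(L/\sqrt{2\pi}\,\xi)^d$, which exceeds 17 in 1D and 72 in 2D. The exponent $E^2/2\tau^2$ therefore exceeds 76 and 144, respectively. The removed mode carries a fraction $e^{-9d\pi^2/2}/\sum_kp_k<10^{-20}$ of the variance.

### C. Arbitrary potentials

**Theorem 2.** *Let $S=\mathbb R^N$.*

*(a) Almost every $V$ is uniquely determined by $\rho_V$ together with $\bar V$. The same holds with $\bar V$ replaced by one LDOS pixel at any prescribed site and any prescribed energy $E_1\ne E$.*

*(b) There is a nonempty open set of potentials $V$ for which at least $2^N$ potentials have the image $\rho_V$.*

Part (b), proved in Appendix C, shows that $s+1$ cannot in general be lowered to $s$ in Theorem 1.

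The proof of (a) uses *places*, which are field homomorphisms that may take the value $\infty$. A place extends to any larger field, with values in an algebraic closure of its target [13].

*Proof of (a).* Take a branch with $V'\ne V$ and equal data. Now $m=s=N$, and Lemma 2 gives $\operatorname{rk}B=k$. Equation (5) forces $s'=N$ and $k+r=N$. Hence $\dim A'=N$ and $n-r=N$.

Write Eq. (3) as

$$R(y_a)=\sum_bC_{ab}R(y'_b),\qquad C=M^{-1}M'.$$

The rows of $C$ sum to one. Each $y_a$ is algebraic over $F(y')$, so Eq. (4) shows that the $y'_b$ are algebraically independent over $F$.

Fix $b$. Take a place that sends $y'_b$ to a number $p$ and fixes $F$ and the other $y'_{b'}$. We choose $p$ according to the extra datum.

- If the means agree, then $\prod_a y_a=\prod_{b'} y'_{b'}$. Choose $p=0$. Some $y_a$ is then sent to $0$.
- If the extra pixels agree, then $\sum_aw_{ia}R(\theta y_a)=\sum_{b'}w'_{ib'}R(\theta y'_{b'})$, where $\theta=e^{\beta(E-E_1)}\ne1$. Choose a pole $p$ of $R(\theta\,\cdot)$ that is not a pole of $R$. Since $w'_{ib}\neq0$, some $y_a$ is sent to a pole of $R(\theta\,\cdot)$.

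In both cases $y_a$ is sent to a complex number. The finite value

$$C_{ab}R(p)+\sum_{b'\ne b}C_{ab'}R(y'_{b'})$$

of $R(y_a)$ must therefore be a complex number too. Algebraic independence gives $C_{ab'}=0$ for $b'\ne b$, and so $C_{ab}=1$.

This holds for every $b$, so $C$ is a permutation matrix. After relabeling, $M'=M$ and $R(y'_a)=R(y_a)$, that is, $y'_a=y_a^{\pm1}$. Lemma 4 gives $V'=V^*$ and $y'_a=1/y_a$.

Equality of the means would now force $\bar V\equiv E$ on $U$. Equality of the extra pixels would force $\theta/y_a=(\theta y_a)^{\pm1}$ by Lemma 3, and hence $\theta=1$. Both are impossible. ∎

### D. Robustness

*Noise.* Least squares has an error linear in the noise, whatever the correlations of the noise.

**Theorem 3.** *Let $S\ne\mathbb R^N$ be admissible and let $\mathcal K\subset S$ be a closed ball. For almost every $V\in\mathcal K$ there is a $C_V<\infty$ with the following property. For every $\eta\in\mathbb R^N$, each minimizer $\hat V\in\mathcal K$ of $\|\rho_{\hat V}-(\rho_V+\eta)\|$ satisfies*

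$$\operatorname{dist}(\hat V,\{V,V^*\})\le C_V\|\eta\|.$$

*Proof.* The derivative of $\rho|_S$ is injective somewhere. Otherwise the constant rank theorem would give fibers of positive dimension on an open set, contrary to Theorem 1. By analyticity, it is injective at both $V$ and $V^*$ for almost every $V$.

Fix such a $V$ for which Theorem 1 also holds. Suppose that

$$\frac{\|\rho_{V_l}-\rho_V\|}{\operatorname{dist}(V_l,\{V,V^*\})}\to0$$

along a sequence in $\mathcal K$. A subsequence converges to a potential with image $\rho_V$, hence to $V$ or $V^*$. This contradicts the injectivity of the derivative there. The ratio is therefore bounded below on $\mathcal K$. Since $\|\rho_{\hat V}-\rho_V\|\le2\|\eta\|$, the claim follows. ∎

This estimator uses only $S$ and $\mathcal K$, and needs no knowledge of the disorder strength or correlation length.

*Sharp windows.* At zero temperature $\rho_V=\operatorname{diag}P$, where $P$ projects onto the eigenvalues in the window. This map is algebraic, so Ax's theorem gives no information. Lemma 1 still yields the following result, proved in Appendix D.

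**Theorem 4.** *Let $S$ be admissible and the window sharp. For almost every $V\in S$ with $P\ne0,1$, the potentials in $S$ with image $\rho_V$ form finitely many classes modulo constants. Any of them that has the same kinetic energy $\operatorname{Tr}(TP)$ differs from $V$ by a constant.*

## IV. Discussion

*Applications for STM.* Every tunneling measurement is thermally broadened. Within the single-particle model, with known hopping and a calibrated tip, one conductance map thus almost surely fixes a band-limited potential up to reflection. For a potential with no constraint, one additional pixel at a second bias removes all ambiguity.

*Comments on problem setting.* These theorems concern the information contained in an image, and they have three limitations.

1. They give no polynomial-time algorithm. The estimators require a global search over $S$.
2. The constant $C_V$ is not explicit and may grow rapidly with $N$ and $\beta$. Table I is a statement about exact data and does not predict performance at finite precision.
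3. Theorem 1 does not include $\beta=\infty$. For the sharp window we prove only Theorem 4, whose extra datum is not measured by STM.

*Outlook.* The main open questions are whether Theorem 1 holds for sharp windows, up to additive constants, and when $C_V$ is polynomially bounded. Thermal spectral functions of finite interacting systems are also rational in exponentials of eigenvalues, with algebraic coefficients. The count of Sec. II may therefore extend to them.

## Appendix A: Proofs of Lemmas 1–3

*Lemma 1.* Strong-coupling and monodromy arguments for generic potentials appear in Ref. [14]. We give a version that works inside $S$.

Put $\Lambda=\max_i\sum_j|T_{ij}|$. Let $\Omega$ be the set of $V$ in the complexification of $S$ with $|V_i-V_j|>2\Lambda$ for all $i\ne j$. By Gershgorin's theorem, each disc of radius $\Lambda$ about a $V_i$ contains exactly one eigenvalue. The eigenvalues on $\Omega$ are thus distinct, single-valued and labeled by sites.

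The set $\Omega$ is connected. Indeed, the complement of the complex hyperplanes $V_i=V_j$ is connected, and any path in it can be dilated into $\Omega$.

Fix an edge $ij$. By admissibility, there is a $W\in S$ with $W_i=W_j=0$ and no other coincidence among its entries. There is also a $Z\in S$ with $Z_i=1$ and $Z_j=-1$. Put $V=\lambda W+zZ$. As $\lambda\to\infty$,

$$\frac{\det(\epsilon-H_V)}{\prod_{l\ne i,j}(-\lambda W_l)}\longrightarrow\epsilon^2-z^2-|T_{ij}|^2$$

locally uniformly in $(\epsilon,z)$. Let $z$ follow a loop, based at a real $z_0>\Lambda$, that winds once around exactly one of the points $\pm\mathrm i|T_{ij}|$. For large $\lambda$, this exchanges the eigenvalues labeled $i$ and $j$, while the others stay in their own discs.

The Galois group therefore contains the transposition of every edge. These generate the symmetric group, because the graph is connected. The formula $P_a=\prod_{b\ne a}(H_V-\epsilon_b)/(\epsilon_a-\epsilon_b)$ shows that the projections are permuted with the eigenvalues.

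Along a real ray $V=\lambda W$ on which the entries are distinct, $M$ tends to the identity. Hence $\det M\ne0$ and $w_{ii}\neq0$. Transitivity gives $w_{ia}\ne0$ for all $a$.

Finally, suppose that $\sum_an_a\epsilon_a$ is constant. Transpositions show that all $n_a$ are equal. The trace is nonconstant on $S$, so they vanish. ∎

*Lemma 2.* Identify $A$ with $\mathbb Q^N$ and $D$ with $\mathbf 1^\perp$. Transcendence degree equals Jacobian rank, and $d\epsilon_a=\sum_iw_{ia}\,dV_i$. Thus $\operatorname{rk}B$ is the rank of the dot-product pairing of $B$ with $\mathcal W=M^{\mathsf T}S$, with scalars extended to the splitting field.

The space $\mathcal W$ has dimension $s$ and contains $M^{\mathsf T}\mathbf 1=\mathbf 1$. Hence $\mathcal W=\langle\mathbf 1\rangle\oplus\mathcal W_0$, where $\mathcal W_0\subseteq\mathbf 1^\perp$ has dimension $s-1$.

First let $B\subseteq D$, so that only $\mathcal W_0$ contributes. Put $j=\min(k,s-1)$, and choose nonzero decomposable vectors $\omega\in\bigwedge^jB$ and $\omega'\in\bigwedge^j\mathcal W_0$. The complex representation $\bigwedge^j\mathbf 1^\perp$ of the symmetric group is irreducible [15, Proposition 3.12]. The permuted vectors $\pi\omega$ therefore span it, and $\langle\pi\omega,\omega'\rangle\ne0$ for some $\pi$. Thus $\operatorname{rk}\pi B=j$. By Lemma 1, $\pi$ is induced by a field automorphism, so $\operatorname{rk}B=j$.

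If $B\not\subseteq D$, then $\mathbf 1$ pairs to zero with $B\cap D$ but not with all of $B$. The pairing matrix is block triangular, so

$$\operatorname{rk}B=1+\operatorname{rk}(B\cap D)=\min(k,s).\qquad∎$$

*Lemma 3.* Work over the algebraic closure of $F$. Write $y_a$ as a constant times a power of a monomial $x_a$ with primitive exponent vector. Let $p$ be a pole of $R$. Each component of the hypersurface $\{y_a=p\}$ in the torus is a level set of $x_a$. Only constant multiples of powers of $x_a$ are constant monomials on it.

The left side of the identity has a pole on this component, since its other terms are regular there. Some $y'_b$ is therefore a constant times a nonzero power of $x_a$. Different $a$ require different $b$, so this defines a bijection. Relabel accordingly.

Now $h_aR(y_a)-h'_aR(y'_a)$ is a rational function of $x_a$ that vanishes at $x_a=0$. The $x_a$ are algebraically independent and these functions sum to zero, so each vanishes identically. This gives

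$$h'_a(y_a+y_a^{-1}+2c)=h_a(y'_a+y_a'^{-1}+2c).$$

Since $c\neq0$, the constant terms give $h'_a=h_a$. It follows that $y'_a=y_a^{\pm1}$. ∎

## Appendix B: The case $r=1$ in Theorem 1

Suppose $r=1$. Then $s'=s$, $\operatorname{rk}B=s-1$, $k\ge s$ and $B\subseteq D$. Lemma 2 for the primed quantities also gives $B\subseteq D'$. Write $\sim$ for equality modulo constants. We derive a contradiction by showing that $\epsilon_1\in B$.

*Step 1: Independence.* Let $F_0$ be the algebraic closure of $\mathbb C(B)$ in $F$. It has transcendence degree $s-1$. The eigenvalue differences and the weights $w_{ia}$ are unchanged by adding a constant to $V$. They are therefore algebraic over the field generated by the differences $V_i-V_j$, which also has transcendence degree $s-1$. Since $B\subseteq D$, they all lie in $F_0$. The same holds for their primed versions. In contrast, $\epsilon_1\notin F_0$, because $\operatorname{rk}A=s$.

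Redefine $\zeta_1,\dots,\zeta_n$ to be a $\mathbb Z$-basis, modulo constants, of the group generated by all $\beta(\epsilon_a-\epsilon_{a'})$ and $\beta(\epsilon'_b-\epsilon'_{b'})$. Put $t_l=e^{\zeta_l}$. Apply Ax's theorem to $\zeta_1,\dots,\zeta_n,\beta(\epsilon_1-E)$. The Jacobian has rank $s$, and $F_0(\epsilon_1)$ has transcendence degree $s$. Hence $t_1,\dots,t_n,y_1$ are algebraically independent over $F_0$. All ratios $y_a/y_{a'}$ and $y'_b/y'_{b'}$ with distinct indices are nonconstant monomials in $t$.

*Step 2: Specializing to a pole.* Take a place that fixes $F_0(t)$ and sends $y_1$ to a pole $p$ of $R$. Exactly one term on the left of Eq. (3) becomes infinite. Some $y'_b$ is therefore sent to a pole $p'$, and we relabel it $y'_1$. Put $u_a=y_a/y_1$ and $u'_b=y'_b/y'_1$. The other $y'_b$ are sent to the nonconstant monomials $p'u'_b$.

Let $w_a,w'_b\in F_0^X$ be the columns of $M$ and $M'$ restricted to $X$. No two $w_a$ are parallel. Otherwise all would be parallel by Lemma 1, whereas they span a space of dimension $m\ge2$. We can therefore choose $\ell\in F_0^X$ with $\ell\cdot w_1=0$ and $h_a=\ell\cdot w_a\ne0$ for every $a\ne1$. Put $h'_b=\ell\cdot w'_b$.

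Pair Eq. (3) with $\ell$. The left side is now finite at the place, so $h'_1=0$. Thus

$$\sum_{a\ne1}h_aR(y_a)=\sum_{b\ne1}h'_bR(y'_b).\tag{B1}$$

Evaluate Eq. (B1) at the place and apply Lemma 3. After relabeling,

$$h'_a=h_a,\qquad p'u'_a=(pu_a)^{\sigma_a},\qquad\sigma_a=\pm1\qquad(a\ne1).\tag{B2}$$

In particular, $\epsilon'_a-\epsilon'_1\sim\sigma_a(\epsilon_a-\epsilon_1)$.

*Step 3: The signs agree.* Step 2 can be repeated with any index in place of 1. Every difference of unprimed eigenvalues is therefore $\sim$ a difference of primed ones. By Eq. (B2), the primed differences are, up to sign,

- $\epsilon_a-\epsilon_1$;
- $\epsilon_a-\epsilon_b$, when $\sigma_a=\sigma_b$;
- $\epsilon_a+\epsilon_b-2\epsilon_1$, when $\sigma_a\ne\sigma_b$.

If $\sigma_a\ne\sigma_b$, linear independence shows that $\epsilon_a-\epsilon_b$ is missing from this list. All $\sigma_a$ therefore equal one sign $\sigma$.

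*Step 4: Conclusion.* Define $g(x)=\sum_{a\ne1}h_aR(xpu_a)$, a rational function over $F_0(t)$. Since $R(1/y)=R(y)$, Eqs. (B1) and (B2) give

$$g(x)=g(x'),\qquad x=y_1/p,\quad x'=(y'_1/p')^\sigma.$$

The place sends both $x$ and $x'$ to 1. The derivative

$$\frac{dg}{dx}(1)=\sum_{a\ne1}h_a\,pu_a\,\frac{dR}{dy}(pu_a)$$

is nonzero, because the $u_a$ are algebraically independent over $F_0$. If $x\ne x'$, the place would send the vanishing quotient $(g(x)-g(x'))/(x-x')$ to this nonzero value. Hence $x=x'$, so $\epsilon_1\sim\sigma\epsilon'_1$. Then $\epsilon_1\in B$, contradicting $B\subseteq D$. ∎

## Appendix C: Proof of Theorem 2(b)

For a diagonal sign matrix $\sigma$, put $V_i=E+\sigma_i(\lambda+u_i)$. Expanding the square root of $(H_V-E)^2$ gives

$$|H_V-E|=\lambda+u+T_\sigma+O(1/\lambda),\qquad T_\sigma=\tfrac12(\sigma T+T\sigma).$$

As $\lambda\to\infty$, it follows that

$$\frac{e^{\beta\lambda}\rho_V}{2(1+c)}\longrightarrow G_\sigma(u)=\operatorname{diag}e^{-\beta(u+T_\sigma)}$$

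locally uniformly in $u$.

As in Mermin's argument [3], the function $\operatorname{Tr}e^{-\beta(u+T_\sigma)}+\beta\sum_iu_i$ has a positive definite Hessian. By Jensen's inequality it is at least $\sum_i(e^{-\beta u_i}+\beta u_i)$, so it attains its minimum at some $u_\sigma$. There $G_\sigma(u_\sigma)=\mathbf 1$, and $G_\sigma$ is a local diffeomorphism.

The Brouwer degree is stable under small uniform perturbations. For large $\lambda$, every value in a fixed neighborhood of $\mathbf 1$ is therefore attained by the rescaled image at some $u$ near $u_\sigma$. This holds for each of the $2^N$ choices of $\sigma$, and the resulting potentials are distinct. The preimage of that neighborhood is the required open set. ∎

## Appendix D: Proof of Theorem 4

Near almost every $V$, we have $P=P_I=\sum_{a\in I}P_a$ for a fixed index set $I$. Suppose $0<|I|<N$. Define a symmetric form on $S$ by

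$$\chi_I(u,v)=u\cdot\partial_v\operatorname{diag}P_I.$$

Constants lie in its kernel. We claim that almost everywhere the kernel contains nothing else.

Galois automorphisms commute with derivatives, so by Lemma 1 the generic rank of $\chi_I$ depends only on $|I|$. We may thus take $I$ to index the lowest eigenvalues. Then

$$\chi_I(u,u)=-2\sum_{a\in I,\,b\notin I}\frac{\operatorname{Tr}(P_auP_bu)}{\epsilon_b-\epsilon_a}.$$

This vanishes only if $[u,P_I]=0$, that is, only if $(u_i-u_j)\langle i|P_I|j\rangle=0$ for all $i,j$.

For an edge $ij$, the entry $\langle i|P_I|j\rangle$ is not identically zero. By Lemma 1 it suffices to check this for one index set of the given size. Use the site labels of Appendix A, with $i\in I$ and $j\notin I$. Along $V=\lambda W$, first-order perturbation theory gives

$$\lambda\langle i|P_I|j\rangle\to\frac{T_{ij}}{W_i-W_j}\neq0.$$

Since the graph is connected, $u$ must be constant. This proves the claim, so $\rho|_S$ has rank $s-1$ at almost every $V$ with $P\neq0,1$.

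The set of pairs $(V\bmod\text{constants},\ \rho_V)$ is semialgebraic and has dimension at most $s-1$. The images shared by infinitely many classes thus form a set of dimension at most $s-2$. Its preimage under a map of rank $s-1$ is null, which proves the first assertion.

For the second, take an analytic branch $V'(V)$ with the same image and kinetic energy. Shrink the ball so that $P$ and $P'$ are analytic and $\chi_I$ has rank $s-1$. The matrix $dP$ is off-diagonal with respect to $P$, so $\operatorname{Tr}(H_V\,dP)=0$. This gives the Legendre relation familiar from density-functional theory,

$$d\operatorname{Tr}(TP)=-V\cdot d\rho.$$

The same relation holds for $V'$. Subtracting them gives $\chi_I(V-V',\cdot)=0$, so $V-V'$ is constant. ∎
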